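\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cld}{\mathcal{D}}
\newcommand{\clh}{\mathcal{H}}
\newcommand{\clk}{\mathcal{K}}
\newcommand{\cll}{\mathcal{L}}
\newcommand{\cln}{\mathcal{N}}
\newcommand{\clq}{\mathcal{Q}}
\newcommand{\cls}{\mathcal{S}}
\newcommand{\clw}{\mathcal{W}}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title[Finite rank cross commutators]{Submodules of the Hardy module over polydiscs with finite rank cross commutators}
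\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sarkar, Sasane and Wick described the submodules of the vector-valued Hardy module over $\D^n$ whose cross commutators vanish. We describe, for every $n\ge2$, those whose cross commutators have finite rank. For $n\ge3$ they are the submodules of finite codimension in the range of an inner function, and the ranks give a sharp bound for the codimension. For $n=2$ they are classified by pairs of inner functions of one variable, which solves a problem of Yang. We apply the results to the weak completion problem in $H^\infty(\D^n)$, and we show that this problem is not equivalent to the strong one.
\end{abstract}

\maketitle

\section{Introduction and Statement of Main Results}

By the theorem of Beurling, Lax and Halmos (see \cite{NF}), the shift invariant subspaces of a vector-valued Hardy space on the disc are the ranges of inner functions. On the polydisc this is false \cite{R}, but the ranges of inner functions can still be recognized by a commutation relation.

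All Hilbert spaces below are separable, $\N=\{0,1,\dots\}$, and integrals over $\T^n$ refer to normalized Lebesgue measure. We regard the $E$-valued Hardy space $H^2_E(\D^n)$ as a subspace of $L^2_E(\T^n)$. The bounded holomorphic $\cll(E,E_*)$-valued functions form the space $H^\infty_{E\to E_*}(\D^n)$, and such a function is \emph{inner} if almost all of its values on $\T^n$ are isometries. A \emph{submodule} is a closed subspace $\cls\subseteq H^2_{E_*}(\D^n)$ invariant under $M_{z_1},\dots,M_{z_n}$. We put $R_i=M_{z_i}|_\cls$. The \emph{cross commutators} of $\cls$ are
\[
C_{ij}=R_i^*R_j-R_jR_i^*\qquad(i\ne j).
\]
The following theorem was first proved for $H^2(\D^2)$ by Mandrekar \cite{M}.

\begin{thm}[Sarkar--Sasane--Wick \cite{SSW}]\label{SSW}
A nonzero submodule $\cls$ of $H^2_{E_*}(\D^n)$ has $C_{ij}=0$ for all $i\neq j$ if and only if $\cls=\Theta H^2_E(\D^n)$ for some Hilbert space $E$ and some inner $\Theta\in H^\infty_{E\to E_*}(\D^n)$.
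\end{thm}

See \cite{Be} for other proofs of Mandrekar's theorem, and \cite{BDDS} for a criterion in terms of the quotient module. In this paper we pass from rank zero to arbitrary finite rank. The answer takes different forms for $n\ge3$ and for $n=2$.

\begin{defin}
A submodule $\cln$ of $H^2_E(\D^n)$ is \emph{asymptotically full} if $\operatorname{dist}(z_k^mf,\cln)\to0$ as $m\to\infty$, for every $f\in H^2_E(\D^n)$ and every $k$.
\end{defin}

\begin{thm}\label{poly}
Let $n\ge3$ and let $\cls$ be a nonzero submodule of $H^2_{E_*}(\D^n)$.
\begin{itemize}
\item[(a)] We can write $\cls=\Theta\cln$, with $\Theta\in H^\infty_{E\to E_*}(\D^n)$ inner and $\cln\subseteq H^2_E(\D^n)$ asymptotically full, if and only if
\begin{equation}\label{asym}
C_{ij}R_k^m\to0\ \text{ strongly as }m\to\infty,\text{ for all distinct }i,j,k.
\end{equation}
This is the case whenever all $C_{ij}$ are compact. The space $\Theta H^2_E(\D^n)$ is determined by $\cls$.
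\item[(b)] All the ranks $r_{ij}=\rank C_{ij}$ are finite if and only if $\cls=\Theta\cln$, with $\Theta$ inner and $\cln$ a submodule of finite codimension in $H^2_E(\D^n)$. In that case
\begin{equation}\label{bound}
\max_{i<j}r_{ij}\le\codim\cln\le\Big(\prod_{i<j}r_{ij}\Big)^{\frac{2}{(n-1)(n-2)}}.
\end{equation}
The upper bound is attained by $\sum_kz_k^{a_k}H^2(\D^n)$ for all integers $a_1,\dots,a_n\ge1$.
\end{itemize}
\end{thm}

Theorem \ref{SSW} for $n\geq 3$ is the case $r_{ij}=0$. Sarkar \cite[Question 1]{Sa2} asked which submodules have compact cross commutators. He treated the submodules $\sum_k\theta_k(z_k)H^2(\D^n)$, with each $\theta_k$ inner or zero, and showed that for the nonzero ones compactness forces finite codimension when $n\ge3$. That is the closest earlier result to Theorem \ref{poly} that we know.

For the bidisc we need a wider notion of inner function. Let $r\in\N$, and let $\alpha,\beta\in H^\infty_{\C^r\to E}(\D)$ be inner with $\alpha(0)=0$. For almost every $z_2\in\T$, the function
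\[
\rho(z)=\det\big(I-\beta(z_2)^*\alpha(z_1)\big)
\]
is bounded and holomorphic in $z_1$, with value $1$ at $z_1=0$. Hence $\rho\ne0$ a.e.\ on $\T^2$, and there we may define
\[
\Lambda(z)=\big(I-\beta(z_2)\beta(z_2)^*\big)\big(I-\alpha(z_1)\beta(z_2)^*\big)^{-1}.
\]
This is the oblique projection of $E$ onto $\ker\beta(z_2)^*$ along the range of $\alpha(z_1)-\beta(z_2)$.

\begin{defin}
A pair of inner functions $\alpha,\beta\in H^\infty_{\C^r\to E}(\D)$ is \emph{admissible} if $\alpha(0)=0$, $\|\beta(0)\|<1$ and
\begin{equation}\label{adm}
\int_{\T^2}\|\Lambda(z)\alpha(z_1)\|_{\HS}^2\,dz=r,
\end{equation}
where $\|\cdot\|_\HS$ is the Hilbert--Schmidt norm. A function $A:\T^2\to\cll(E,E_*)$ is \emph{$(\alpha,\beta)$-inner} if $Ax\in H^2_{E_*}(\D^2)$ for all $x\in E$ and $A^*A=\Lambda^*\Lambda$ a.e.
\end{defin}

The integrand in \eqref{adm} equals $\operatorname{Re}\operatorname{tr}\,(I+\beta^*\alpha)(I-\beta^*\alpha)^{-1}$. So the integral is never larger than $r$, and \eqref{adm} says that for a.e.\ $z_2$ this positive harmonic function of $z_1$ has no singular part. The condition is automatic if $\|\beta(z_2)^*\alpha(z_1)\|\le c<1$ a.e. For $r=0$ we have $\Lambda=I$, and $(\alpha,\beta)$-inner means inner.

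\begin{thm}\label{bi}
A nonzero submodule $\cls$ of $H^2_{E_*}(\D^2)$ has $\rank C_{12}=r<\infty$ if and only if it is generated by $\{Ax:x\in E\}$ for some Hilbert space $E$, some admissible pair $\alpha,\beta\in H^\infty_{\C^r\to E}(\D)$ and some $(\alpha,\beta)$-inner function $A$. In that case
\[
\cls=\bigoplus_{k\in\N}z_2^k\,A\,\clk_\alpha,\qquad\clk_\alpha=H^2_E(\D)\ominus\alpha H^2_{\C^r}(\D),
\]
where $\clk_\alpha$ is taken in the variable $z_1$. Two such submodules are unitarily equivalent as modules if and only if their pairs satisfy $u\alpha=\alpha'v$ and $u\beta=\beta'v$ for some constant unitaries $u,v$.
\end{thm}

In the scalar case the generators are explicit. The result resembles the Hilbert--Burch theorem of commutative algebra.

\begin{thm}\label{scalar}
The nonzero submodules of $H^2(\D^2)$ with $\rank C_{12}=r<\infty$ are exactly those generated by $h\Delta_0,\dots,h\Delta_r$, where
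\begin{itemize}
\item[(i)] $\Delta_0,\dots,\Delta_r$ are the $r\times r$ minors of $\alpha(z_1)-\beta(z_2)$, for an admissible pair $\alpha,\beta$ of $(r+1)\times r$ matrix functions;
\item[(ii)] $h$ is a measurable function on $\T^2$ with $|h|=1/|\rho|$ a.e.\ and $h\Delta_j\in H^2(\D^2)$ for all $j$.
\end{itemize}
Moreover, such an $h$ exists for every admissible pair of this size. Thus the unitary equivalence classes of these submodules correspond bijectively to the admissible pairs modulo $U(r+1)\times U(r)$.
\end{thm}

The case $r=0$ is Mandrekar's theorem. Finite rank cross commutators on the bidisc were studied by Nakazi \cite{N}, and rank one examples were constructed in \cite{IO,II}. De, Sarkar, Shankar and Sankar \cite{DSSS} classified the isometric pairs whose cross commutator is compact and \emph{normal}. They point out that the description of the submodules of $H^2(\D^2)$ was open even for $r=1$. That case is Problem 9 in Yang's survey \cite{Y}; see Remark \ref{core}. For an arbitrary submodule it is known that $R_1$ is modelled by an operator-valued inner function of $z_2$ \cite{BCL,MMSS}. Theorem \ref{scalar} reduces that infinite-dimensional datum to two finite matrices and determines which ones occur.

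Our application concerns completions. Let $E\subset E_c$ and $f\in H^\infty_{E\to E_c}(\D^n)$. Following the terminology of \cite{SSW}, a \emph{strong completion} of $f$ is an invertible element $F$ of $H^\infty_{E_c\to E_c}(\D^n)$ with $F|_E=f$. It is a \emph{weak completion} if, in addition, $F|_{E_c\ominus E}$ is inner. The next theorem was proved in \cite{SSW} with vanishing cross commutators and $\dim E_c<\infty$.

\begin{thm}\label{tolo}
Let $n\ge3$ and $\dim E<\infty$. For $f\in H^\infty_{E\to E_c}(\D^n)$ the following are equivalent:
\begin{itemize}
\item[(i)] There is $g\in H^\infty_{E_c\to E}(\D^n)$ with $gf\equiv I$ such that the submodule $\ker M_g$ has compact cross commutators.
\item[(ii)] $f$ has a weak completion.
\end{itemize}
\end{thm}

It was left open in \cite{SSW} whether the two completion problems are equivalent, as they are on the disc. They are not.

\begin{thm}\label{counter}
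For every $n\ge2$ there is $f\in H^\infty_{\C\to\C^2}(\D^n)$ which has a strong completion but no weak completion.
\end{thm}

\begin{rem}
We do not classify all submodules with compact cross commutators. For $n\ge3$, Theorem \ref{poly}(a) reduces that problem to asymptotically full submodules, but these can have infinite codimension. For instance, let $\cln\subset H^2(\D^n)$ consist of the functions vanishing on $z_1=\dots=z_n$. The normalized sums of all monomials of degree $m$ form an orthonormal basis of $\cln^\perp$. In this basis each $M_{z_i}$ compresses to the weighted shift with weights $\sqrt{(m+1)/(m+n)}$. So $\cln$ is asymptotically full, $P_\cln M_{z_i}|_{\cln^\perp}$ is compact, and all $C_{ij}$ are compact by \eqref{PQ} below.
\end{rem}

\begin{exa}
Let $r=1$. If $\alpha=(\theta_1,0)^t$ and $\beta=(0,\theta_2)^t$, with $\theta_1,\theta_2$ nonconstant inner functions and $\theta_1(0)=0$, then $\rho=1$. Taking $h=1$ gives $\theta_1(z_1)H^2(\D^2)+\theta_2(z_2)H^2(\D^2)$. This submodule has no nonconstant inner factor and in general has infinite codimension, so Theorem \ref{poly}(b) fails for $n=2$.

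If $\alpha(\lambda)=(\lambda,0)^t$ and $\beta(\lambda)=(c\lambda,\sqrt{1-c^2})^t$ with $0<c<1$, one of the minors is constant. We obtain $hH^2(\D^2)$ with $|h|=|z_1-cz_2|^{-1}$ on $\T^2$, which is the type of example found in \cite{II}.
\end{exa}

Theorem \ref{poly} is proved in Section \ref{s2}, Theorems \ref{bi} and \ref{scalar} in Section \ref{s3}, and Theorems \ref{tolo} and \ref{counter} in Section \ref{s4}.

\section{Beurling-Lax-Halmos Theorem in Three or More Variables}\label{s2}

We use the following known results. An isometry is called a \emph{shift} if it has no unitary part.
\begin{itemize}
\item[(F1)] A submodule $\clk$ of $H^2_G(\D)$ equals $\Psi H^2_{G'}(\D)$ with $\Psi$ inner, and $\dim(\clk\ominus\lambda\clk)=\dim G'\le\dim G$ \cite{NF}.
\item[(F2)] If $T$ is a contraction with $T^m\to0$ strongly, then the map $q\mapsto\sum_m\lambda^m(I-T^*T)^{1/2}T^mq$ is an isometry which intertwines $T$ with the backward shift \cite{NF}.
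\item[(F3)] If $V_1,\dots,V_p$ are commuting shifts with vanishing cross commutators, the underlying space equals $\bigoplus_{m\in\N^p}V^m\big(\bigcap_i\ker V_i^*\big)$ \cite{GS,Sa1}.
\item[(F4)] Let $B\subset\Z^n$ be finite, and let $\pi_{ij}$ replace the $i$th and $j$th coordinates by $0$. Then $|B|^{\binom{n-1}{2}}\le\prod_{i<j}|\pi_{ij}B|$ for $n\geq3$. This Loomis--Whitney inequality is a case of the uniform cover inequality of \cite{BT}.
\end{itemize}

To prove Theorem \ref{poly}(a) we invert one variable at a time, obtain a Beurling type representation each time, and glue these together. Let $U_i$ be multiplication by $z_i$ on $L^2_{E_*}(\T^n)$. For $J\subseteq\{1,\dots,n\}$, let $\cls_J$ be the closed span of the spaces $z^m\cls$, where $m\in\Z^n$ is supported in $J$. We abbreviate $\cls_{\{k\}}$ and $\cls_{\{k,l\}}$ to $\cls_k$ and $\cls_{kl}$.

\begin{lem}\label{limit}
Condition \eqref{asym} holds if and only if, for every $k$, the isometries $U_i|_{\cls_k}$, $i\ne k$, have vanishing cross commutators.
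\end{lem}

\begin{proof}
Let $P$ and $P_k$ be the projections of $L^2_{E_*}(\T^n)$ onto $\cls$ and $\cls_k$. The spaces $z_k^{-m}\cls$ increase, so $U_k^{-m}PU_k^m\to P_k$ strongly. Hence for $f\in\cls$,
\[
U_k^{-m}C_{ij}R_k^mf\to(P_kU_i^*U_j-U_jP_kU_i^*)f .
\]
The operator on the right restricts to the cross commutator on $\cls_k$. It commutes with $U_k^{\pm1}$, so it vanishes on $\cls_k$ if and only if it vanishes on $\cls$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{poly}(a)]
Write $\clh=H^2_E(\D^n)$. Then $\clh_J$ consists of the functions whose Fourier coefficients vanish whenever $m_j<0$ for some $j\notin J$. In particular $\clh_1\cap\clh_2=\clh$. Since $\operatorname{dist}(z_k^mf,\cln)\to\operatorname{dist}(f,\cln_k)$, a submodule $\cln\subseteq\clh$ is asymptotically full if and only if $\cln_k=\clh_k$ for all $k$.

If $\cls=\Theta\cln$ as in the statement, then $\cls_k=\Theta\clh_k$. Lemma \ref{limit} gives \eqref{asym}, and
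\begin{equation}\label{hull}
\Theta\clh=\cls_1\cap\cls_2
\end{equation}
gives the uniqueness. Compactness implies \eqref{asym} because $R_k^m\to0$ weakly.

Now assume \eqref{asym}. For $i\neq k$ the isometry $U_i|_{\cls_k}$ is a shift, as the elements of $\cls_k$ have no negative frequencies in $z_i$. By Lemma \ref{limit} and (F3),
\[
\cls_k=\bigoplus_{m\in\N^n,\ m_k=0}z^m\clw_k,\qquad\text{where }\clw_k=\bigcap_{i\ne k}(\cls_k\ominus z_i\cls_k).
\]
The same orthogonal sum over $m\in\Z^n$, $m_k=0$, is $\cls_{\{1,\dots,n\}}$. We have $z_k\clw_k=\clw_k$, so $U_k|_{\clw_k}$ is an absolutely continuous unitary. Let $\nu_k$ be its multiplicity function. Then the joint multiplicity function of $(U_1,\dots,U_n)$ on $\cls_{\{1,\dots,n\}}$ is $z\mapsto\nu_k(z_k)$. This holds for every $k$, so all the $\nu_k$ are a.e.\ equal to one constant $\nu\le\infty$. Thus each $U_k|_{\clw_k}$ is a bilateral shift of multiplicity $\nu$.

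Take $E$ of dimension $\nu$. For each $k$ we obtain a unitary map of $L^2_E(\T^n)$ onto $\cls_{\{1,\dots,n\}}$ which commutes with the coordinates and carries $\clh_k$ onto $\cls_k$. It is multiplication by a measurable isometry-valued function $\Theta_k$.

For $k\ne l$, the function $u_{kl}=\Theta_k^*\Theta_l$ is unitary-valued and $\Theta_l=\Theta_ku_{kl}$. Since $\Theta_k\clh_{kl}=\cls_{kl}=\Theta_l\clh_{kl}$, both $u_{kl}$ and $u_{kl}^*$ map constants into $\clh_{kl}$. So $u_{kl}$ has neither negative nor positive frequencies in $z_j$ for $j\neq k,l$. That is, it depends only on $z_k$ and $z_l$. Furthermore,
\[
u_{12}(z_1,z_2)=u_{13}(z_1,z_3)\,u_{32}(z_3,z_2)\quad\text{a.e.}
\]
By Fubini's theorem we may fix $z_3$ here. This gives $u_{12}=a(z_1)b(z_2)^*$ with $a$ and $b$ unitary-valued. Put
\[
\Theta=\Theta_1a=\Theta_2b.
\]
For $k\ge3$, the function $\Theta^*\Theta_k=a^*u_{1k}=b^*u_{2k}$ depends only on $(z_1,z_k)$, and also only on $(z_2,z_k)$. Hence for every $k$ the unitary-valued function $\Theta^*\Theta_k$ depends on $z_k$ alone. It therefore maps $\clh_k$ onto itself, and $\cls_k=\Theta\clh_k$.

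It follows that $\cls\subseteq\cls_1\cap\cls_2=\Theta\clh$. Also $\cls_1\cap\cls_2\subseteq H^2_{E_*}(\D^n)$, so $\Theta$ is inner. The submodule $\cln=\Theta^*\cls$ of $\clh$ satisfies $\cls=\Theta\cln$ and $\cln_k=\clh_k$ for all $k$.
\end{proof}

For part (b) we need two results in two variables. The operator $X$ below is the adjoint of Yang's fringe operator \cite{Y}.

\begin{lem}\label{omega}
Let $\cls$ be a submodule of $H^2_G(\D^2)$ such that $\cld=\ran C_{12}$ is finite dimensional. Put $\clw=\cls\ominus z_2\cls$ and $X=R_1^*|_\clw$. Then $X\clw\subseteq\clw$, $\cld\subseteq\clw$, and
\[
\clw\ominus\cld=\{w\in\clw:z_1w\in\clw\}.
\]
Moreover, $\Omega\big(\sum_lc_l\lambda^l\big)=\sum_lX^lc_l$ defines a bounded operator $\Omega:H^2_\cld(\D)\to\clw$.
\end{lem}

\begin{proof}
The inclusions follow from $R_2^*R_1^*=R_1^*R_2^*$ and $R_2^*C_{12}=0$. For $w\in\clw$ we have $C_{12}^*w=R_2^*R_1w$, which gives the description of $\clw\ominus\cld$. Since $X^*w=(I-R_2R_2^*)R_1w$, we also get $XX^*+C_{12}C_{12}^*=I$ on $\clw$. Iterating, $\sum_lX^lC_{12}C_{12}^*X^{*l}\le I$. As $\dim\cld<\infty$, there is $\varepsilon>0$ with $C_{12}C_{12}^*\ge\varepsilon P_\cld$. Hence $\sum_lX^lP_\cld X^{*l}\le\varepsilon^{-1}I$, which says that $\Omega$ is bounded.
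\end{proof}

\begin{prop}\label{key}
Let $\cln$ be an asymptotically full submodule of $H^2_G(\D^2)$ with $\rank C_{12}=r<\infty$, and let $Q$ be the projection onto $\cln^\perp$. Then $\dim QG\le r$, where $G$ stands for the constant functions.
\end{prop}

\begin{proof}
Put $P=I-Q$, and use the notation of Lemma \ref{omega} for $\cln$. We first show that $f\mapsto Pz_2Qf$ has rank at most $r$ on $\ker M_{z_1}^*$. For $f\in\ker M_{z_1}^*$ and $m\ge0$, set
\[
h_m=Pz_1^mz_2f,\qquad y_m=(I-R_2R_2^*)h_m,\qquad c_m=C_{12}Pz_1^mf,
\]
and let $h_{-1}=y_{-1}=0$. From $R_i^*P=PM_{z_i}^*$ we get $R_1^*h_m=h_{m-1}$ and $R_2^*h_m=Pz_1^mf$. Therefore $y_m=Pz_2Qz_1^mf$, which tends to $0$ by asymptotic fullness. Using $R_1^*R_2=R_2R_1^*+C_{12}$, we also find
\[
y_{m-1}=Xy_m+c_m\qquad(m\ge0).
\]
The vectors $z_1^mf$ are orthogonal and of equal norm, and $C_{12}P$ has finite rank. So $c=\sum_mc_m\lambda^m$ belongs to $H^2_\cld(\D)$ by Bessel's inequality. Iterating the recursion and using $y_m\to0$ yields
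\[
0=y_{-1}=\Omega c,\qquad Pz_2Qf=y_0=\Omega M_\lambda^*c.
\]
Since $\Omega M_\lambda=X\Omega$, the space $\clk=\ker\Omega$ is a submodule of $H^2_\cld(\D)$. The operator $\Omega M_\lambda^*$ vanishes on $\lambda\clk$, and $\dim(\clk\ominus\lambda\clk)\le r$ by (F1). Thus all the vectors $Pz_2Qf$ lie in the space $\Omega M_\lambda^*\clk$, of dimension at most $r$.

Next let $\clq_0$ be the closure of $Q\ker M_{z_1}^*$, and let $T=QM_{z_2}|_{\clq_0}$. Since $T^mQf=Qz_2^mf$, this is a contraction on $\clq_0$ with $T^m\to0$ strongly. We have $\|q\|^2-\|Tq\|^2=\|Pz_2q\|^2$, so $\rank(I-T^*T)\le r$ by the first step. By (F2) and (F1), $T^*$ is unitarily equivalent to the compression of $M_\lambda$ to $(\Psi H^2_{G'}(\D))^\perp$, with $\Psi$ inner and $\dim G'\le r$. If $q\perp\Psi H^2_{G'}(\D)$, the projection of $\lambda q$ onto $\Psi H^2_{G'}(\D)$ lies in $\Psi G'$. Hence $\rank(I-TT^*)\le r$.

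Finally, if $q\in\ker(I-TT^*)$, then $\|q\|=\|T^*q\|\le\|M_{z_2}^*q\|$. So $q$ is divisible by $z_2$, and $\langle q,Qx\rangle=\langle q,x\rangle=0$ for $x\in G$. As $QG\subseteq\clq_0$, we conclude that $QG\subseteq\ran(I-TT^*)$.
\end{proof}

The last step transfers (F4) from sets to vector spaces by means of leading monomials. This is a known device; compare \cite{G}.

\begin{proof}[Proof of Theorem \ref{poly}(b)]
The modules $\Theta\cln$ and $\cln$ are unitarily equivalent. If $P$ and $Q$ are the projections of $H^2_E(\D^n)$ onto $\cln$ and $\cln^\perp$, the cross commutators of $\cln$ are
\begin{equation}\label{PQ}
C_{ij}=PM_{z_j}QM_{z_i}^*|_\cln.
\end{equation}
Hence $r_{ij}\le\codim\cln$, which proves sufficiency and the lower bound. Put $S_k=QM_{z_k}|_{\cln^\perp}$, so that $Qz_k^mf=S_k^mQf$ and $S_k^{*m}\to0$ strongly. If $\codim\cln<\infty$, then also $S_k^m\to0$, and so $\cln$ is asymptotically full.

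By (a), it remains to prove the upper bound for an asymptotically full $\cln$ with all $r_{ij}$ finite. Let $G_{ij}\subset H^2_E(\D^n)$ be the space of functions independent of $z_i$ and $z_j$. Identifying $H^2_E(\D^n)$ with $H^2_{G_{ij}}(\D^2)$, we obtain from Proposition \ref{key} that
\begin{equation}\label{Gij}
\dim QG_{ij}\le r_{ij}.
\end{equation}
In particular $\dim QE\le\min r_{ij}$. If some $r_{ij}$ is $0$, then $E\subseteq\cln$ and $\codim\cln=0$. So assume that all $r_{ij}$ are positive.

Choose $x_1,\dots,x_d\in E$ whose images span $QE$. The vectors
\[
v(m,s)=Qz^mx_s=S^mQx_s\qquad(m\in\N^n,\ 1\le s\le d)
\]
span a dense subspace of $\cln^\perp$. Order the pairs $(m,s)$ first by $|m|$, then lexicographically in $m$, then by $s$. Let $B_s$ be the set of $m$ for which $v(m,s)$ is not a linear combination of its predecessors. The vectors $v(m,s)$ with $m\in B_s$ form an algebraic basis of that dense subspace.

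Applying $S_k$ to a linear relation shows that the complement of $B_s$ is stable under increasing the $k$th coordinate. Hence $\pi_{ij}B_s\subseteq B_s$, and \eqref{Gij} gives $\sum_s|\pi_{ij}B_s|\le r_{ij}$. Since $n\ge3$, every coordinate survives under some $\pi_{ij}$, so the sets $B_s$ are finite.

Put $p_{ij,s}=|\pi_{ij}B_s|/r_{ij}\in[0,1]$, $c=\binom{n-1}2$ and $N=\binom n2\geq c$. By (F4) and the inequality of arithmetic and geometric means,
\[
\frac{\codim\cln}{\prod_{i<j}r_{ij}^{1/c}}\le\sum_s\prod_{i<j}p_{ij,s}^{1/c}\le\sum_s\prod_{i<j}p_{ij,s}^{1/N}\le\frac1N\sum_{i<j}\sum_sp_{ij,s}\le1 .
\]
This proves \eqref{bound}.

For $\cln=\sum_kz_k^{a_k}H^2(\D^n)$, formula \eqref{PQ} shows that $C_{ij}$ sends a monomial $z^m\in\cln$ to $z^mz_j/z_i$ if $m_i=a_i$, $m_j=a_j-1$ and $m_k<a_k$ for $k\ne i,j$. It sends all other monomials to $0$. So $r_{ij}=\prod_{k\ne i,j}a_k$, and the right side of \eqref{bound} equals $a_1\cdots a_n=\codim\cln$.
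\end{proof}

\begin{rem}
Inequality \eqref{Gij} uses only one pair $(i,j)$. So for $n\ge3$, if all cross commutators are compact and one of them vanishes, then $\cls=\Theta H^2_E(\D^n)$ and all of them vanish.
\end{rem}

\section{Beurling-Lax-Halmos Theorem for the Bidisc}\label{s3}

We begin in one variable, with a version of Clark's perturbation of the compressed shift \cite{C,BL}. Let $\alpha\in H^\infty_{\C^r\to E}(\D)$ be inner with $\alpha(0)=0$. Then $\clk_\alpha$ contains the constants $E$, and
\[
x\mapsto d_x,\qquad d_x(\lambda)=\alpha(\lambda)x/\lambda,
\]
is an isometry of $\C^r$ into $\clk_\alpha$. Let $\clk_\alpha^0$ be the orthogonal complement of its range in $\clk_\alpha$. Then
\[
\clk_\alpha^0=\{f\in\clk_\alpha:\lambda f\in\clk_\alpha\},\qquad\lambda\clk_\alpha^0=\clk_\alpha\ominus E.
\]
The compression of $M_\lambda$ to $\clk_\alpha$ is multiplication by $\lambda$ on $\clk_\alpha^0$, and it annihilates every $d_x$.

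Given an isometry $b:\C^r\to E$, define $V_b$ on $\clk_\alpha$ by
\[
V_bf=\lambda f\quad(f\in\clk_\alpha^0),\qquad V_bd_x=bx\quad(x\in\C^r).
\]
This is an isometry, and $\ker V_b^*=\ker b^*\subseteq E$. Since $\|\alpha(\lambda)\|\le|\lambda|$, the function
\[
\Lambda_b(\lambda)=(I-bb^*)(I-\alpha(\lambda)b^*)^{-1}
\]
is holomorphic on $\D$. Its radial limits are given a.e.\ by the same formula, so that $\Lambda(z)=\Lambda_{\beta(z_2)}(z_1)$. The operator $I-\alpha b^*$ fixes the vectors of $\ker b^*$, and $(I-\alpha b^*)b=b-\alpha$. So $\Lambda_b$ is the projection onto $\ker b^*$ along $\ran(\alpha-b)$. In particular,
\begin{equation}\label{Lam}
\Lambda_b\alpha=\Lambda_bb,\qquad\Lambda_b=(I-bb^*)+\Lambda_b\alpha b^*.
\end{equation}

\begin{lem}\label{clark}
The map $f\mapsto\Lambda_bf$ is a partial isometry from $\clk_\alpha$ into $H^2_E(\D)$, and $\Lambda_bV_bf=\lambda\Lambda_bf$. We have $\int_\T\|\Lambda_b\alpha\|_\HS^2\le r$, and the following are equivalent:
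\begin{itemize}
\item[(i)] this integral equals $r$;
\item[(ii)] $V_b$ is a shift;
\item[(iii)] $f\mapsto\Lambda_bf$ is an isometry.
\end{itemize}
\end{lem}

\begin{proof}
The intertwining relation, as an identity between holomorphic functions, is clear on $\clk_\alpha^0$. For $f=d_x$ it follows from \eqref{Lam}. Let
\[
\clk_\alpha=\Big(\bigoplus_mV_b^m\ker b^*\Big)\oplus\clk_u
\]
be the Wold decomposition of $V_b$. If $f=\sum_mV_b^mx_m$ with $x_m\in\ker b^*$, then $\Lambda_bf=\sum_m\lambda^mx_m$, by continuity of point evaluations. If $f\in\clk_u$, then $\Lambda_bf$ vanishes to infinite order at $0$. So the map is a partial isometry with kernel $\clk_u$, and (ii) is equivalent to (iii).

The integral is the sum of $\|\Lambda_bd_x\|^2$ over an orthonormal basis of $\C^r$. It is thus at most $r$, with equality if and only if $\clk_u\subseteq\clk_\alpha^0$. In that case $\clk_u=V_b\clk_u=\lambda\clk_u$, which forces $\clk_u=\{0\}$.
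\end{proof}

\begin{proof}[Proof of Theorem \ref{bi}]
\emph{Sufficiency.} Let $(\alpha,\beta)$ be admissible, let $A$ be $(\alpha,\beta)$-inner, and let $\cls$ be the submodule generated by $AE$. By \eqref{adm}, condition (i) of Lemma \ref{clark} holds for $b=\beta(z_2)$ and a.e.\ $z_2$. So for a.e.\ $z_2$,
\[
\int_\T\|A(z)f(z_1)\|^2dz_1=\int_\T\|\Lambda(z)f(z_1)\|^2dz_1=\|f\|^2\qquad(f\in\clk_\alpha).
\]
Hence multiplication by $A$ is an isometry of $\bigoplus_kz_2^k\clk_\alpha$ into $L^2_{E_*}(\T^2)$. Let $\cls'$ be its range. It contains $AE$ and is invariant under $z_2$. It is also invariant under $z_1$, because $z_1\clk_\alpha^0\subseteq\clk_\alpha$ and
\[
z_1Ad_x=A\alpha(z_1)x=A\beta(z_2)x.
\]
Thus $\cls\subseteq\cls'$.

By \eqref{Lam} and \eqref{adm}, $\|A(\cdot)\|=\|\Lambda(\cdot)\|\in L^2(\T^2)$. If $f\in\clk_\alpha$ is bounded, with Fej\'er means $f_m$, then $Af_m\in\cls$ and $Af_m\to Af$ in $L^2$ by dominated convergence. The reproducing kernels of $\clk_\alpha$ are bounded, so such $f$ are dense in $\clk_\alpha$. Hence $\cls'=\cls$.

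We have shown that $\cls$ is unitarily equivalent to $\bigoplus_kz_2^k\clk_\alpha$, where $R_2$ is multiplication by $z_2$ and
\begin{equation}\label{model}
R_1f=z_1f\quad(f\in\clk_\alpha^0),\qquad R_1d_x=\beta(z_2)x .
\end{equation}
In this model $C_{12}^*=R_2^*R_1-R_1R_2^*$ vanishes on $\ran R_2$ and on $\clk_\alpha^0$. It sends $d_x$ to $(\beta(z_2)-\beta(0))x/z_2$, whose squared norm $\|x\|^2-\|\beta(0)x\|^2$ is positive for $x\neq0$. So $\ran C_{12}=\{d_x:x\in\C^r\}$ and $\rank C_{12}=r$.

\medskip\noindent
\emph{Unitary equivalence.} Let $U$ be a unitary module map between two models \eqref{model}. It respects the spaces $\ker R_2^*=\clk_\alpha$ and $\ran C_{12}$, hence also $\clk_\alpha^0$ and $E=\clk_\alpha\ominus R_1\clk_\alpha^0$. So $u=U|_E$ is a unitary onto $E'$, and $Ud_x=d'_{vx}$ for a unitary $v$. Moreover $U$ intertwines the compressed shifts $T$ and $T'$. The Taylor coefficients of $f\in\clk_\alpha$ are $P_ET^{*m}f$, so $Uf=uf$. Taking $f=d_x$ gives $u\alpha=\alpha'v$, and then \eqref{model} gives $u\beta=\beta'v$. The converse is clear from \eqref{model}.

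\medskip\noindent
\emph{Necessity.} Let $\rank C_{12}=r$, and let $\clw$, $\cld$, $X$, $\Omega$ be as in Lemma \ref{omega}. Define a partial isometry $T$ on $\clw$ by $T=R_1$ on $\clw\ominus\cld$ and $T=0$ on $\cld$. Put
\[
E=\ker T^*=\clw\ominus z_1(\clw\ominus\cld).
\]

\emph{Step 1: $T^{*m}\to0$ strongly.} The operator $X^*=P_\clw R_1|_\clw$ agrees with $T$ on $\clw\ominus\cld$ and maps $\cld$ into $E$. Hence $T^*=X-P_\cld XP_E$. For $w\in\clw$ put $w_m=T^{*m}w$ and $c_m=P_\cld XP_Ew_m$. Since $\|P_Ew_m\|^2=\|w_m\|^2-\|w_{m+1}\|^2$, we have $\sum\|c_m\|^2<\infty$. For $m>L$,
\[
w_m=X^{m-L}w_L-\sum_{l=L}^{m-1}X^{m-1-l}c_l .
\]
As $R_1$ is a shift, $X^m\to0$ strongly. So $\limsup_m\|w_m\|^2\le\|\Omega\|^2\sum_{l\ge L}\|c_l\|^2$ for every $L$, and $w_m\to0$.

\emph{Step 2: construction of $\alpha$.} By (F2), the map $w\mapsto\sum_m\lambda^mP_ET^{*m}w$ is an isometry of $\clw$ onto a backward shift invariant subspace of $H^2_E(\D)$. It fixes $E$ and carries $T$ to the compressed shift. By (F1) its range is $(\alpha H^2_{G'}(\D))^\perp$ for some inner $\alpha$, and $\alpha(0)=0$ because the range contains $E$. The kernel of the compressed shift is then $\lambda^{-1}\alpha G'$. So $\dim G'=\dim\cld=r$, and we take $G'=\C^r$. From now on we identify $\clw$ with $\clk_\alpha$. Then $\cld=\{d_x:x\in\C^r\}$ and $\clw\ominus\cld=\clk_\alpha^0$.

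Iterating $w=P_Ew+R_1T^*w$ and using Step 1 gives $w=\sum_mR_1^mP_ET^{*m}w$. Since $\cls=\bigoplus_kz_2^k\clw$, the space $E$ generates $\cls$.

\emph{Step 3: construction of $\beta$.} The vector $d_x$ is orthogonal to $z_2^k(\clw\ominus\cld)$ for all $k\geq0$. So $R_1d_x$ is orthogonal to all the spaces $z_2^k(\clw\ominus E)$. Hence
\[
R_1d_x=\sum_kz_2^k\beta_kx\qquad\text{with }\beta_k\in\cll(\C^r,E).
\]
The inner product $\langle z_2^kR_1d_x,R_1d_y\rangle=\langle z_2^kd_x,d_y\rangle$ equals $\langle x,y\rangle$ for $k=0$ and vanishes for $k>0$. Therefore $\beta(\lambda)=\sum_k\beta_k\lambda^k$ is inner. By Lemma \ref{omega}, $R_1d_x\notin\clw$ for $x\ne0$, so $\|\beta(0)\|<1$.

\emph{Step 4: admissibility.} Let $(e_j)$ be an orthonormal basis of $\clw$, viewed as functions on $\T^2$. The system $(z_2^ke_j)$ is orthonormal. Comparing Fourier coefficients in $\eta$, we see that the slices $e_j(\cdot,\eta)$ are orthonormal in $H^2_{E_*}(\D)$ for a.e.\ $\eta\in\T$. Let $\iota_\eta:\clw\to H^2_{E_*}(\D)$ be the isometry $e_j\mapsto e_j(\cdot,\eta)$. For $g=\sum_kz_2^kg_k\in\cls$ with $g_k\in\clw$, we have
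\[
g(\cdot,\eta)=\iota_\eta\Big(\sum_k\eta^kg_k\Big)\quad\text{for a.e. }\eta.
\]
Indeed, this holds for $g=z_2^ke_j$ and extends by linearity and $L^2$ continuity. Applying it to $g=R_1e_j$ and using Steps 2 and 3, we obtain
\[
M_\lambda\iota_\eta=\iota_\eta V_{\beta(\eta)}\quad\text{for a.e. }\eta .
\]
So $V_{\beta(\eta)}$ is a shift for a.e.\ $\eta$, and Lemma \ref{clark} gives \eqref{adm}.

\emph{Step 5: construction of $A$.} For a.e.\ $\eta$, both $\iota_\eta$ and multiplication by $\Lambda_{\beta(\eta)}$ are isometries intertwining $V_{\beta(\eta)}$ with $M_\lambda$. Hence for $x\in E$ and $m\ge0$,
\[
\langle\lambda^m\iota_\eta x,\iota_\eta x\rangle=\langle V_{\beta(\eta)}^mx,x\rangle=\langle\lambda^m\Lambda_{\beta(\eta)}x,\Lambda_{\beta(\eta)}x\rangle .
\]
Write $x(z)$ for the value at $z\in\T^2$ of $x\in E\subset H^2_{E_*}(\D^2)$. The last display says that $\|x(\cdot,\eta)\|^2$ and $\|\Lambda(\cdot,\eta)x\|^2$ have the same Fourier coefficients. So $\|x(z)\|=\|\Lambda(z)x\|$ a.e.\ on $\T^2$.

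Outside a single null set, this identity holds for all complex rational combinations $x$ of a fixed orthonormal basis of $E$. So for a.e.\ $z$ the map $x\mapsto x(z)$ extends to an operator $A(z)\in\cll(E,E_*)$ with $A(z)^*A(z)=\Lambda(z)^*\Lambda(z)$. By continuity, $A(\cdot)x=x(\cdot)$ a.e.\ for each $x\in E$. Thus $A$ is $(\alpha,\beta)$-inner, and $AE$ generates $\cls$ by Step 2.
\end{proof}

The function $h$ in Theorem \ref{scalar} will be obtained by the method that Aleksandrov \cite{A} and L{\o}w \cite{L} used to construct inner functions. We include the argument in the form that we need.

\begin{lem}\label{modulus}
Let $\Sigma$ be a compact subset of a sphere centred at $0$ in $\C^N$, and let $\mu$ be a finite positive Borel measure on $\Sigma$. Let $\omega:\Sigma\to(0,\infty]$ be continuous, with $\omega\in L^2(\mu)$. Then some $L^2(\mu)$-limit $f_*$ of entire functions satisfies $|f_*|=\omega$ $\mu$-a.e.
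\end{lem}

\begin{proof}
We may assume that the sphere has radius $1$. We claim that there is $\tau>0$ with the following property: for every continuous $\varphi:\Sigma\to(0,\infty)$, some entire $g$ satisfies $|g|<\varphi$ on $\Sigma$ and $\|g\|_{L^2(\mu)}\ge\tau\|\varphi\|_{L^2(\mu)}$.

Let $\{\xi_j\}$ be a maximal $\varepsilon$-separated subset of $\Sigma$, and put $p_j(\xi)=\exp\big((\langle\xi,\xi_j\rangle-1)/\varepsilon^2\big)$. On $\Sigma$ we have $|p_j(\xi)|=\exp(-|\xi-\xi_j|^2/(2\varepsilon^2))$. A volume count gives $\sum_j|p_j|^{1/2}\le K$ on $\Sigma$, with $K$ depending only on $N$. So the terms with $|\xi-\xi_j|>\sqrt\varepsilon$ contribute at most $Ke^{-1/(4\varepsilon)}$ to $\sum_j|p_j(\xi)|$. Also each $\xi\in\Sigma$ is within $\varepsilon$ of some $\xi_j$, and then $|p_j(\xi)|^2\ge1/e$. By uniform continuity, for small $\varepsilon$ we have on $\Sigma$
\[
\sum_j\varphi(\xi_j)|p_j|<2K\varphi,\qquad\sum_j\varphi(\xi_j)^2|p_j|^2\ge\varphi^2/4 .
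\]
Averaging over signs, we see that one of the functions $g=(2K)^{-1}\sum_j\pm\varphi(\xi_j)p_j$ satisfies the claim with $\tau=1/(4K)$.

Let $\mathcal B$ be the closure in $L^2(\mu)$ of the set of entire $f$ with $|f|<\omega$ on $\Sigma$. By Edelstein's theorem \cite{E}, a nonempty closed bounded subset of a Hilbert space contains a point farthest from some point of the space. So let $f_*\in\mathcal B$ be farthest from $u\in L^2(\mu)$. Choose entire $f_m\to f_*$ with $|f_m|<\omega$, and let $g_m$ be given by the claim for $\varphi_m=\min(\omega-|f_m|,1)$. Then $f_m\pm g_m\in\mathcal B$, and the parallelogram law gives
\[
\|f_m-u\|^2+\|g_m\|^2\le\|f_*-u\|^2 .
\]
Hence $g_m\to0$. So $\varphi_m\to0$ in $L^2(\mu)$, and $|f_*|=\omega$ $\mu$-a.e.
\end{proof}

\begin{proof}[Proof of Theorem \ref{scalar}]
Apply Theorem \ref{bi} with $E_*=\C$. Since $\rank A(z)=\rank\Lambda(z)=\dim E-r$ a.e.\ and $\cls\neq\{0\}$, we must have $\dim E=r+1$. Take $E=\C^{r+1}$, and define a row $\Delta(z)$ by
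\[
\Delta(z)x=\det\,[\,\alpha(z_1)-\beta(z_2),\ x\,].
\]
Up to sign, its entries are the $\Delta_j$, and it vanishes on $\ker\Lambda=\ran(\alpha-\beta)$. Let $e$ be a unit vector in $\ker\beta(z_2)^*$. Multiplying $[\alpha-\beta,\ e]$ on the left by the unitary $[\beta,\ e]^*$ shows that $|\Delta e|=|\rho|$. Therefore
\[
\Delta^*\Delta=|\rho|^2\Lambda^*\Lambda\quad\text{a.e.}
\]
So a row $A$ satisfies $A^*A=\Lambda^*\Lambda$ if and only if $A=h\Delta$ with $|h|=1/|\rho|$. This proves the first assertion.

Now let an admissible pair of this size be given. For $r=0$ take $h=1$. For $r\ge1$, let $\Sigma$ be the set of pairs $(a,b)$ of isometries $\C^r\to\C^{r+1}$. It is a compact subset of a sphere for the Hilbert--Schmidt norm. Put
\[
\omega(a,b)=|\det(I-b^*a)|^{-1},\qquad\psi(z)=(\alpha(z_1),\beta(z_2)),
\]
and let $\mu$ be the image of $\|\Delta(z)\|^2dz$ under $\psi:\T^2\to\Sigma$. By \eqref{Lam} and \eqref{adm}, $\int\omega^2d\mu=\int\|\Lambda\|_\HS^2=r+1$. Take entire functions $f_m\to f_*$ from Lemma \ref{modulus}, and put $h=f_*\circ\psi$. Since $\Delta\ne0$ a.e., $h$ is defined a.e.\ and $|h|=1/|\rho|$. Each $h\Delta_j$ is the $L^2$-limit of the functions $(f_m\circ\psi)\Delta_j\in H^\infty(\D^2)$, so it lies in $H^2(\D^2)$. The final assertion now follows from Theorem \ref{bi}.
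\end{proof}

\begin{rem}\label{core}
Problem 9 of \cite{Y} asks for the submodules of $H^2(\D^2)$ whose core operator $P_\clw-P_{z_1\clw}$ has rank $3$. If the core operator has finite rank, that rank is $2\rank C_{12}+1$ (see \cite{Y}). Conversely, if $C_{12}$ has finite rank, then in the notation above the core operator equals $P_E-P_{z_1\cld}$, which has finite rank. So the answer is the case $r=1$ of Theorem \ref{scalar}.
\end{rem}

\section{Tolokonnikov's Lemma and the Two Completion Problems}\label{s4}

\begin{proof}[Proof of Theorem \ref{tolo}]
(ii) $\Rightarrow$ (i): We argue as in \cite{SSW}. If $F=[f,\ \Theta]$ is a weak completion, put $g=P_EF^{-1}$. Then $gf=I$ and $\ker M_g=\Theta H^2_{E_c\ominus E}(\D^n)$. The cross commutators of this submodule vanish.

(i) $\Rightarrow$ (ii): Let $\cls=\ker M_g$. By Theorem \ref{poly}(a) and \eqref{hull}, $\cls_1\cap\cls_2=\Theta H^2_{E_a}(\D^n)$ for some Hilbert space $E_a$ and some inner $\Theta$; we take $E_a=\{0\}$ if $\cls=\{0\}$. Multiplication by $g$ annihilates $\cls_1$, so in fact $\cls=\Theta H^2_{E_a}(\D^n)$.

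The range of $M_{I-fg}$ lies in $\cls$. Hence $M_\Theta^*M_{I-fg}$ is a module map, and it equals $M_\Gamma$ for some $\Gamma\in H^\infty_{E_c\to E_a}(\D^n)$ with $fg+\Theta\Gamma=I$. Since $gf=I$, $g\Theta=0$ and $M_\Theta$ is injective, we get $\Gamma f=0$ and $\Gamma\Theta=I$. So $[f,\ \Theta]$ has the bounded holomorphic inverse $\binom g\Gamma$. Evaluation at $0$ shows that $\dim E_a$ is the codimension of $f(0)E$ in $E_c$. As $\dim E<\infty$, this is $\dim(E_c\ominus E)$. A constant unitary identification of $E_c\ominus E$ with $E_a$ turns $[f,\ \Theta]$ into a weak completion.
\end{proof}

The counterexample rests on the following contrast. The slices of an inner function depend continuously on the direction, in the $H^2$ norm, at almost every direction. The slices of a bounded function need not.

\begin{proof}[Proof of Theorem \ref{counter}]
It suffices to treat $n=2$. Indeed, if $f$ depends only on $z_1,z_2$ and has a weak completion on $\D^n$, then fixing almost any $(z_3,\dots,z_n)\in\T^{n-2}$ gives a weak completion on $\D^2$. For a function $g$ on $\D^2$ and $t\in\T$, write $g_t(\lambda)=g(t\lambda,\lambda)$.

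Let $K\subset\T$ be a Cantor set of positive measure. Let $I_1,I_2,\dots$ be its complementary arcs, with midpoints $t_m$. Choose integers $0<N_1<N_2<\cdots$ so large that the polynomials
\[
q_m(z)=\Big(\frac{\bar t_mz_1+z_2}2\Big)^{N_m}
\]
satisfy $|q_m(t,1)|\le2^{-m-2}$ for $t\in\T\setminus I_m$. Then $\sum_m|q_m|\le5/4$ on $\T^2$, so $\varphi=\sum_mq_m\in H^\infty(\D^2)$. Put
\[
f=\begin{bmatrix}\varphi^2-\frac14\\ \varphi\end{bmatrix}.
\]
Adjoining the column $(\varphi,1)^t$ gives a matrix of determinant $-1/4$. So $f$ has a strong completion.

Suppose that $F=[f,\ \Theta]$ is a weak completion. Then $\Theta$ is inner, and $|\det F|\ge\delta$ on $\D^2$ for some $\delta>0$. We have $\|\Theta_t\|_{H^2}\le1$ for all $t$, and $\int_\T\|\Theta_t\|_{H^2}^2\,dt=1$. So we may fix $t\in K$ with $\|\Theta_t\|_{H^2}=1$. Let $m\to\infty$ along a subsequence for which $t_m\to t$. The Taylor coefficients of $\Theta_{t_m}$ converge to those of $\Theta_t$. Since $\|\Theta_{t_m}\|\le1=\|\Theta_t\|$, it follows that $\Theta_{t_m}\to\Theta_t$ in the $H^2$ norm. On the other hand,
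\[
\varphi_{t_m}(\lambda)-\lambda^{N_m}=\sum_{l\ne m}q_l(t_m,1)\lambda^{N_l}\longrightarrow\varphi_t(\lambda)
\]
uniformly on $\overline\D$, and $|\varphi_t|\le1/4$.

Let $\theta_1,\theta_2$ be the entries of $\Theta_t$. For a.e.\ $\lambda\in\T$ and all $\xi\in\D$, set
\[
\Phi(\lambda,\xi)=\big(y^2-\tfrac14\big)\theta_2(\lambda)-y\,\theta_1(\lambda),\qquad\text{where }y=\xi+\varphi_t(\lambda).
\]
Fix $s\in(0,1)$ and let $s_m=s^{1/N_m}$, so that $s_m\to1$. The two convergence statements above give
\[
\det F(t_ms_m\lambda,s_m\lambda)-\Phi(\lambda,s\lambda^{N_m})\to0\quad\text{in }L^2(\T).
\]
Hence $H(\lambda,\zeta)=\max(\delta-|\Phi(\lambda,s\zeta)|,0)$ satisfies $\int_\T H(\lambda,\lambda^{N_m})\,d\lambda\to0$.

For any $H\in L^1(\T;C(\T))$, these integrals converge to $\int_{\T^2}H$. For $H=h(\lambda)\zeta^k$ this is the Riemann--Lebesgue lemma, and the general case follows by density. So for a.e.\ $\lambda$ we have $|\Phi(\lambda,s\zeta)|\ge\delta$ for all $\zeta\in\T$. Letting $s$ run through the rationals in $(0,1)$, we find one $\lambda$ such that $|\Phi(\lambda,\xi)|\ge\delta$ for all $\xi\in\D$.

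However, the polynomial $(y^2-\frac14)\theta_2(\lambda)-y\theta_1(\lambda)$ has a root with $|y|\le1/2$. Indeed, $0$ is a root if $\theta_2(\lambda)=0$, and otherwise the product of the roots is $-1/4$. Then $\xi=y-\varphi_t(\lambda)$ satisfies $|\xi|\le3/4$ and $\Phi(\lambda,\xi)=0$. This is a contradiction.
\end{proof}

\begin{thebibliography}{MMSS}

\bibitem[A]{A} A. B. Aleksandrov, \emph{Inner functions on compact spaces}, Funct. Anal. Appl. 18 (1984), 87--98.

\bibitem[BL]{BL} J. A. Ball and A. Lubin, \emph{On a class of contractive perturbations of restricted shifts}, Pacific J. Math. 63 (1976), 309--323.

\bibitem[BCL]{BCL} C. A. Berger, L. A. Coburn and A. Lebow, \emph{Representation and index theory for $C^*$-algebras generated by commuting isometries}, J. Funct. Anal. 27 (1978), 51--99.

\bibitem[Be]{Be} L. Bergqvist, \emph{Alternative proofs of Mandrekar's theorem}, arXiv:2209.14747.

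\bibitem[BDDS]{BDDS} M. Bhattacharjee, B. K. Das, R. Debnath and J. Sarkar, \emph{Beurling quotient modules on the polydisc}, J. Funct. Anal. 282 (2022), 109258.

\bibitem[BT]{BT} B. Bollob\'as and A. Thomason, \emph{Projections of bodies and hereditary properties of hypergraphs}, Bull. London Math. Soc. 27 (1995), 417--424.

\bibitem[C]{C} D. N. Clark, \emph{One dimensional perturbations of restricted shifts}, J. Analyse Math. 25 (1972), 169--191.

\bibitem[DSSS]{DSSS} S. De, J. Sarkar, P. Shankar and T. R. Sankar, \emph{Isometric pairs with compact and normal cross-commutator}, arXiv:2401.10807.

\bibitem[E]{E} M. Edelstein, \emph{Farthest points of sets in uniformly convex Banach spaces}, Israel J. Math. 4 (1966), 171--176.

\bibitem[GS]{GS} D. Ga\c{s}par and N. Suciu, \emph{Wold decompositions for commutative families of isometries}, An. Univ. Timi\c{s}oara Ser. \c{S}tiin\c{t}. Mat. 27 (1989), 31--38.

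\bibitem[G]{G} M. Gromov, \emph{Entropy and isoperimetry for linear and non-linear group actions}, Groups Geom. Dyn. 2 (2008), 499--593.

\bibitem[II]{II} K. J. Izuchi and K. H. Izuchi, \emph{Rank-one commutators on invariant subspaces of the Hardy space on the bidisk}, J. Math. Anal. Appl. 316 (2006), 1--8; part II, J. Operator Theory 60 (2008), 239--251.

\bibitem[IO]{IO} K. Izuchi and S. Ohno, \emph{Selfadjoint commutators and invariant subspaces on the torus}, J. Operator Theory 31 (1994), 189--204.

\bibitem[L]{L} E. L{\o}w, \emph{A construction of inner functions on the unit ball in $\C^p$}, Invent. Math. 67 (1982), 223--229.

\bibitem[MMSS]{MMSS} A. Maji, A. Mundayadan, J. Sarkar and T. R. Sankar, \emph{Characterization of invariant subspaces in the polydisc}, arXiv:1710.09853.

\bibitem[M]{M} V. Mandrekar, \emph{The validity of Beurling theorems in polydiscs}, Proc. Amer. Math. Soc. 103 (1988), 145--148.

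\bibitem[N]{N} T. Nakazi, \emph{Invariant subspaces in the bidisc and commutators}, J. Austral. Math. Soc. Ser. A 56 (1994), 232--242.

\bibitem[R]{R} W. Rudin, \emph{Function theory in polydiscs}, Benjamin, New York, 1969.

\bibitem[Sa1]{Sa1} J. Sarkar, \emph{Wold decomposition for doubly commuting isometries}, arXiv:1304.7454.

\bibitem[Sa2]{Sa2} J. Sarkar, \emph{Submodules of the Hardy module over polydisc}, arXiv:1304.1564.

\bibitem[SSW]{SSW} J. Sarkar, A. Sasane and B. D. Wick, \emph{Doubly commuting submodules of the Hardy module over polydiscs}, Studia Math. 217 (2013), 179--192.

\bibitem[NF]{NF} B. Sz.-Nagy and C. Foias, \emph{Harmonic analysis of operators on Hilbert space}, North-Holland, Amsterdam, 1970.

\bibitem[Y]{Y} R. Yang, \emph{A brief survey of operator theory in $H^2(\D^2)$}, in: Handbook of Analytic Operator Theory, CRC Press, 2019, 223--258; arXiv:1810.00133.

\end{thebibliography}
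\end{document}
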